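# Scattering of spin-orbit-coupled ultracold atoms beyond the zero-range approximation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive the exact three-dimensional scattering amplitude of two atoms with arbitrary spin, linear spin-orbit (SO) coupling and total momentum, for any bounded potential of finite range. The formula contains all partial waves and requires neither low energy nor weak SO coupling. Its truncations converge factorially, and the lowest one has the zero-range form found by Zhang, Deng and Zhang. For central, spin-dependent potentials with a van der Waals tail we obtain an explicit amplitude with a proven error of third order in the range, uniformly through an $s$-wave resonance. The zero-range formula errs at first order. As applications, we find the shift of the SO-coupling-induced resonance and an SO-dependent term in the renormalization relation of the contact interaction.

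## I. Introduction

The two-body scattering amplitude connects the interatomic potential with the physics of an ultracold gas. It fixes the collision rates, its poles give the dimer energies, and every effective interaction is calibrated against it. One therefore needs to know both the amplitude and the accuracy of the approximations made in deriving it.

Synthetic SO coupling has been realized in Bose and Fermi gases [1–3]. It mixes the partial waves and couples the relative motion to the total momentum. For arbitrary spin and SO coupling, Zhang, Deng and Zhang [4] used a modified Bethe-Peierls condition [5] to obtain

$$
f(t'\leftarrow t)\approx-(2\pi)^3\,\varphi_{t'}(0)^\dagger\,\frac{1}{A_{\rm R}+iE^{1/2}-4\pi F(E)}\,\varphi_t(0). \tag{1}
$$

Here $\varphi_t$ is the incident state and $F$ is a momentum integral of the free Green's function. Equation (1) is a zero-range, $s$-wave result without an error estimate. The inverse scattering length $A_{\rm R}$ is evaluated there only in special cases.

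Later work on finite range has concentrated on isotropic SO coupling at zero total momentum [6–11]. Guan and Blume [11] found energy shifts of the short-range phase for spin-independent potentials. Cui [12] showed that SO coupling alters the boundary condition near a $p$-wave resonance. Peng and co-workers [13,14] introduced new short-range parameters and evaluated them for a square well. An effective range has also been included in a two-channel model [15], and pseudopotentials have been constructed for two-dimensional Rashba coupling [16]. From a square-well study, Wu and Yu [7] suggested that any SO coupling acts perturbatively at short range, except at resonances. To our knowledge, no amplitude beyond Eq. (1) with a controlled error has been published for general spin, SO coupling and interaction.

In this paper we give two such results. The first is exact for every bounded potential of finite range, and it confirms the suggestion of Wu and Yu for these potentials. The second allows a van der Waals tail. It determines $A_{\rm R}$ explicitly and gains two orders in the range over Eq. (1).

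The paper is organized as follows. Section II presents the amplitudes and the bound-state conditions. Section III treats the SO-coupling-induced resonance, and Sec. IV the contact interaction. Section V discusses the scope of the results. The proofs are in the appendixes.

## II. Amplitude and bound states beyond zero range

### A. Hamiltonian and free Green's function

We set $\hbar=m=1$ and take the one-atom Hamiltonian $\mathbf P^2/2+\lambda\mathbf M\cdot\mathbf P+Z$, where $\mathbf M$ and $Z$ are spin operators. At total momentum $\mathbf K$ the relative motion is governed by

$$
H=h(\mathbf p)+U(\mathbf r),\qquad h(\mathbf k)=k^2+2\mathbf Q\cdot\mathbf k+B . \tag{2}
$$

Here $\mathbf Q=\lambda(\mathbf M^{(1)}-\mathbf M^{(2)})/2$ and $B=Z^{(1)}+Z^{(2)}+\lambda\mathbf K\cdot(\mathbf M^{(1)}+\mathbf M^{(2)})/2$. In this section they may be any Hermitian $N\times N$ matrices. With $r_*$ the range of $U$, we define

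$$
D=E-B+\mathbf Q^2,\qquad q^2=\sum_j\|Q_j\|^2,\qquad \kappa\ge 2q+\|E-B\|^{1/2},\qquad \epsilon=\kappa r_* . \tag{3}
$$

The scale $\kappa$ bounds all momenta on the energy shell.

Let $h(\mathbf k)\chi=E\chi$, and let $P_{12}$ exchange the two spins. The incident state and the amplitude are normalized as in Ref. [4]:

$$
\varphi_t=\frac{e^{i\mathbf k\cdot\mathbf r}\chi\pm e^{-i\mathbf k\cdot\mathbf r}P_{12}\chi}{4\pi^{3/2}},\qquad
f=-2\pi^2\langle\varphi_{t'},T\varphi_t\rangle,\qquad T=U(1-GU)^{-1}. \tag{4}
$$

The Green's function $G(\mathbf r)$ is the Fourier transform of $\hat G(\mathbf k)=[E+i0-h(\mathbf k)]^{-1}$. For distinguishable atoms the second term of $\varphi_t$ is absent. For identical atoms all conditions below are needed only in the physical exchange sector, and $s$-wave matrices act on the spin states with $P_{12}=\pm1$.

We call $E$ *regular* if the limit $E+i0$ of $G$ exists in the norm

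$$
\Big[\kappa\int\|G(\mathbf r)\|^2(1+\kappa r)^{-4}\,d^3r\Big]^{1/2},
$$

and we let $\mu\ge1$ be an upper bound for this norm. This condition does not involve $U$. Almost every $E$ is regular (Appendix A).

Our starting point is the decomposition $G=G_{\rm s}+G_{\rm reg}$, with

$$
G_{\rm reg}(\mathbf r)=\frac1{16\pi^3}\int d\mathbf n\oint_{\gamma_+}dk\;k^2e^{ik\mathbf n\cdot\mathbf r}\,\hat G(k\mathbf n). \tag{5}
$$

Here $\mathbf n$ runs over the unit sphere, and $\gamma_+$ encircles the poles in the upper half plane counterclockwise. The function $G_{\rm reg}$ is smooth, solves the free Schrödinger equation and carries all threshold singularities. The remainder $G_{\rm s}$ is a Hermitian kernel that is entire in $E$, $\mathbf Q$ and $B$. At short distance,

$$
G_{\rm s}(\mathbf r)=-\frac1{4\pi r}\Big[e^{-i\mathbf Q\cdot\mathbf r}-\tfrac12Dr^2+O(\kappa^3r^3)\Big]. \tag{6}
$$

Comparison with the short-distance form of $G$ in Ref. [4] gives

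$$
g\equiv G_{\rm reg}(0)=-\frac{iE^{1/2}}{4\pi}+F(E).
$$

### B. Potentials of finite range

Let $\mathcal Y_{lm}(\mathbf r)=[4\pi/(2l+1)!!]^{1/2}r^lY_{lm}(\hat{\mathbf r})$, with real spherical harmonics. Define a right inverse $J$ of the Laplacian on polynomials by

$$
J\,r^{2j}\mathcal Y_{lm}=\frac{r^{2j+2}\mathcal Y_{lm}}{(2j+2)(2j+2l+3)} .
$$

The matrix functions

$$
\Phi_{lm}=i^l\sum_{n=0}^\infty\big[J(2\mathbf Q\cdot\mathbf p+B-E)\big]^n\,\mathcal Y_{lm} \tag{7}
$$

solve the free equation. They replace the regular spherical waves, although angular momentum is not conserved. We introduce

$$
\mathcal K_{lm,l'm'}=\langle\Phi_{lm},U(1-G_{\rm s}U)^{-1}\Phi_{l'm'}\rangle, \tag{8}
$$

$$
\mathcal F_{lm,l'm'}=\frac1{16\pi^3}\int d\mathbf n\,\mathcal Y_{lm}(\mathbf n)\mathcal Y_{l'm'}(\mathbf n)\oint_{\gamma_+}dk\,k^{l+l'+2}\,\hat G(k\mathbf n), \tag{9}
$$

and the vector $y_t$ with components $[\mathcal Y_{lm}(\mathbf p)\varphi_t](0)$. The matrix $\mathcal K$ is Hermitian and involves only the region $r\le r_*$. The matrix $\mathcal F$ is independent of $U$. A subscript $L$ will denote restriction to $l\le L$.

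**Result 1.** *Let $U(\mathbf r)$ be any bounded Hermitian matrix that vanishes for $r>r_*$. Let $E$ be regular, and let $1-GU$ and $1-G_{\rm s}U$ be invertible on the ball $r\le r_*$. Then, for every value of $\epsilon$,*

$$
f=\lim_{L\to\infty}f_L,\qquad f_L=-2\pi^2\,y_{t',L}^\dagger\,(1-\mathcal K_L\mathcal F_L)^{-1}\mathcal K_L\,y_{t,L}. \tag{10}
$$

*With $\nu=r_*^2\|T\|$, the error obeys*

$$
|f-f_L|\le C\,r_*\nu(1+\epsilon\nu)\,\delta_L,\qquad \delta_L=\frac{(12\epsilon)^{L+1}}{(L+1)!}, \tag{11}
$$

*whenever $C\epsilon\nu\delta_L\le1$. The constant $C$ depends only on $N$ and on upper bounds for $\epsilon$ and $\mu$.*

The proof is in Appendix B. Invertibility of $1-GU$ only says that the amplitude exists. Invertibility of $1-G_{\rm s}U$ fails at the poles of $\mathcal K$, and Appendix B shows that a constant shift always restores it. The potential may be anisotropic and may resonate in any partial wave.

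Equation (10) separates short and long distances in the manner of Lüscher's finite-volume formula [17]. For $L=0$ it is Eq. (1), with $A_{\rm R}=4\pi\mathcal K_{00,00}^{-1}$. For $\mathbf Q=B=0$ and a central potential, $\mathcal K$ is diagonal and equals $-4\pi(2l+1)!!\,k^{-2l-1}$ times the tangent of the phase shift.

The contour integral in Eq. (9) is a finite sum of residues. For example, for $B=0$ and any $\mathbf Q$,

$$
\mathcal F_{lm,l'm'}=-\frac{i}{16\pi^2}\int d\mathbf n\,\mathcal Y_{lm}\mathcal Y_{l'm'}\frac{(\sigma-\mathbf n\cdot\mathbf Q)^{l+l'+2}}{\sigma},\qquad \sigma=[E+i0+(\mathbf n\cdot\mathbf Q)^2]^{1/2}.
$$

Since $G_{\rm s}$ and $\Phi_{lm}$ are entire in the parameters, $\mathcal K$ is analytic wherever $1-G_{\rm s}U$ is invertible. So are the short-range wave functions $(1-G_{\rm s}U)^{-1}\Phi_{lm}$. At $E=\mathbf Q=B=0$, invertibility holds unless $U$ has a zero-energy resonance or bound state. Apart from that case, these quantities have convergent power series in the SO coupling, for bosons and fermions alike. This is the behavior anticipated in Ref. [7].

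### C. Potentials with a van der Waals tail

We now allow an $r^{-6}$ tail and make two assumptions.

(i) $U$ is a Hermitian spin matrix that depends only on $r$, and $\|U(r)\|\le{\rm const}\times r_*^{-2}(1+r/r_*)^{-6}$.

(ii) $p^2+U$ has no normalizable zero-energy state. The matrix solution of $u''=Uu$ with $u(0)=0$ can be normalized so that $u\to u_\infty=1-rA$ at large $r$.

The Hermitian matrix $A$ is the inverse scattering length without SO coupling. An $s$-wave resonance, $\det A=0$, is allowed.

Let $\zeta_j$ solve the zero-energy $p$-wave equation

$$
-\zeta_j''+\Big(\frac2{r^2}+U\Big)\zeta_j=r[Q_j,U]u,\qquad \zeta_j(0)=\zeta_j(\infty)=0 . \tag{12}
$$

The required parameters are $b_j=\lim_{r\to\infty}r\zeta_j$ and

$$
\mathcal R(D)=2\int_0^\infty\big(u_\infty^\dagger Du_\infty-u^\dagger Du\big)\,dr, \tag{13}
$$

$$
\Lambda=\sum_j\int_0^\infty\Big(\frac{r^2}6\,u^\dagger[Q_j,[Q_j,U]]u-\frac r3\,u^\dagger[Q_j,U]\zeta_j\Big)dr . \tag{14}
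$$

Equation (13) is a matrix version of Bethe's effective-range integral [18]. With $g_j=[p_jG_{\rm reg}](0)$, we set

$$
A_{\rm R}=A-\tfrac12\mathcal R(D)+\Lambda, \tag{15}
$$

$$
z_t=\varphi_t(0)-\sum_jb_j^\dagger[(p_j+Q_j)\varphi_t](0), \tag{16}
$$

$$
\mathcal G=g-\sum_j\big[b_j^\dagger(g_j+Q_jg)+(g_j+gQ_j)b_j\big]. \tag{17}
$$

**Result 2.** *Assume (i) and (ii). Let $E$ be regular, and let $\|(A-4\pi g)^{-1}\|\le\mu/\kappa$. There are constants $\epsilon_0$ and $C$ such that, for $\epsilon\le\epsilon_0$, the amplitude exists and*

$$
\Big|\,f+(2\pi)^3\,z_{t'}^\dagger\,\frac1{A_{\rm R}-4\pi\mathcal G}\,z_t\Big|\le C\,\frac{\epsilon^3}{\kappa}. \tag{18}
$$

*The constants depend only on $\mu$ and $U$. They are uniform over any family of potentials that satisfies (ii) and is compact in the weighted supremum norm of (i). In particular, they are uniform across an $s$-wave resonance.*

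The proof is in Appendix C. The condition on $A-4\pi g$ keeps $E$ away from the poles of Eq. (1). It holds for every $A$ if $-4\pi\,{\rm Im}\,g\ge\kappa/\mu$.

At resonance $f$ is of order $1/\kappa$. On this scale, $A_{\rm R}-A$ contributes at order $\epsilon$, and the $s$–$p$ mixing coefficients $b_j$ contribute at order $\epsilon^2$. Result 2 thus also proves Eq. (1), with $A_{\rm R}=A$, up to $O(\epsilon/\kappa)$. The power 3 in Eq. (18) is optimal for any formula that reduces to pure $s$-wave scattering at $\mathbf Q=B=0$, because the $p$-wave amplitude is of that order.

Suppose that $U=-\beta^4/r^6$ is spin independent for $r>r_0$. Then $\Lambda$ and $b_j$ are generated by commutators supported in the core $r<r_0$. Outside the core $u=\bar u\equiv u_1-u_2A$, where $u_1\to1$ and $u_2\to r$ are the scalar solutions of the pure van der Waals equation. For these solutions Bethe's integral is $\varrho(1-2\bar a/a+2\bar a^2/a^2)$ at scattering length $a$ [19,20], with $\bar a=2\pi\beta/\Gamma(1/4)^2$ and $\varrho=\Gamma(1/4)^2\beta/3\pi$. Matching powers of $1/a$ gives

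$$
\mathcal R(D)=\varrho\,\big[D-\bar a(AD+DA)+2\bar a^2ADA\big]+2\int_0^{r_0}(\bar u^\dagger D\bar u-u^\dagger Du)\,dr . \tag{19}
$$

To the extent that the core terms are negligible, $A$ and $\beta$ determine the whole correction.

### D. Two-atom bound states

Let $E_{\rm th}$ be the bottom of the spectrum of $h(\mathbf p)$. For a finite-range potential, and away from the poles of $\mathcal K$, an energy $E<E_{\rm th}$ is a bound-state energy if and only if

$$
\lim_{L\to\infty}\det(1-\mathcal K_L\mathcal F_L)=0 . \tag{20}
$$

Under (i) and (ii), at a regular energy and small $\epsilon$, the operator $1-GU$ is singular if and only if

$$
\det(A_{\rm R}-4\pi\mathcal G+\Delta)=0,\qquad |x'^\dagger\Delta x|\le C\epsilon^2r_*|x'|_*|x|_* . \tag{21}
$$

Here $\Delta$ is a remainder matrix constructed in Appendix C, and $|x|_*=|Ax|+\kappa|x|$. No condition on $A-4\pi g$ is needed.

## III. Shift of the SO-coupling-induced resonance

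Consider spin-1/2 fermions with singlet and triplet potentials $U_s$ and $U_t$. The $s$ wave involves only the singlet $|S\rangle$, with scattering length $a$ and effective range $r_e$. Each $Q_j|S\rangle$ is a triplet state. Hence $\zeta_j=\zeta\,Q_j|S\rangle\langle S|$, where

$$
-\zeta''+(2/r^2+U_t)\zeta=r(U_s-U_t)u .
$$

All SO couplings are then described by the same two additional constants,

$$
b=\lim_{r\to\infty}r\zeta,\qquad \ell=\frac13\int_0^\infty(U_s-U_t)\,ru\,(ru+\zeta)\,dr . \tag{22}
$$

With $q_S^2=\langle S|\mathbf Q^2|S\rangle$ and $B_S=\langle S|B|S\rangle$, Eq. (15) becomes

$$
\frac1{a_{\rm R}}=\frac1a-\frac{r_e}2\,(E-B_S+q_S^2)+\ell\,q_S^2 . \tag{23}
$$

Equation (21) is now a scalar equation. It forces $1/a=O(\kappa)$, and therefore $\Delta=O(\epsilon^4/r_*)$. Its solutions satisfy

$$
\frac1a=4\pi\langle S|\mathcal G|S\rangle+\frac{r_e}2(E-B_S+q_S^2)-\ell q_S^2+O(\epsilon^4/r_*). \tag{24}
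$$

For $E<E_{\rm th}$ this is the equation for the dimer energy. For $E=E_{\rm th}$ it locates the resonance of Ref. [4], whose condition is $1/a=4\pi\langle S|g|S\rangle$. The threshold is regular when the lowest band has finitely many nondegenerate minima, since $\hat G$ is then locally integrable.

For $U_t=U_s$ we have $b=\ell=0$. Equation (23) then reproduces the $s$-wave energy shift of Ref. [11]. It also identifies the square-well constant $c_0$ in Eq. (29) of Ref. [14] as $-r_e$.

For $U_t=0$, direct substitution gives

$$
\zeta=-ru+\frac2r\int_0^r r'u\,dr'-\frac{r^2}{3a},\qquad b=2\int_0^\infty r(u-u_\infty)\,dr,\qquad \ell=-\frac{r_e}6-\frac{2b}{3a}.
$$

At $1/a=0$ the $q_S^2$ term of Eq. (23) is thus $-r_eq_S^2/2$ in the first case and $-2r_eq_S^2/3$ in the second. Singlet scattering data alone do not determine the shift.

## IV. Renormalization of the contact interaction

For a singlet contact interaction of strength $U_0$ and momentum cutoff $k_c$, the inverse $T$ matrix is $1/U_0-\langle S|I|S\rangle$, with $I=(2\pi)^{-3}\int_{k<k_c}\hat G\,d^3k$. Choose $\gamma_+$ in Eq. (5) as the boundary of the half disk of radius $k_c$, and use Eq. (A1) on the arc. This gives

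$$
I=g-\frac{k_c}{2\pi^2}+\frac{E-B+\frac43\mathbf Q^2}{2\pi^2k_c}+O(\kappa^4/k_c^3). \tag{25}
$$

We match $1/U_0-\langle S|I|S\rangle$ to $1/(4\pi a_{\rm R})-\langle S|g|S\rangle$. For positive $r_e$ of order $r_*$, the familiar choice $k_c=4/(\pi r_e)$ cancels the dependence on $E-B_S$. What remains is

$$
\frac1{U_0}=\frac1{4\pi a}-\frac{k_c}{2\pi^2}+\frac{q_S^2}{4\pi}\Big(\ell+\frac{r_e}6\Big). \tag{26}
$$

By Result 2, this energy-independent interaction reproduces $f$ up to $O(\epsilon^2/\kappa)$. Equation (26) has the form derived in Ref. [4], and its last term makes the dependence on the SO coupling explicit.

## V. Discussion

We have replaced the zero-range amplitude by an exact formula for finite-range potentials, and by an explicit formula with third-order error for potentials with a van der Waals tail. Both hold for any spin, linear SO coupling and total momentum.

The two results cover different situations. Result 1 permits anisotropy, strong SO coupling and higher-wave resonances, but $\mathcal K$ must be computed from the potential. Result 2 needs only zero-energy radial functions. It excludes higher-wave resonances, zeros of the scattering length, and channel splittings comparable to $r_*^{-2}$. The constants in both bounds deteriorate where $G$ diverges, as at the threshold of a Rashba ring. Dipolar tails are not covered.

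## Appendix A: The free Green's function

**Decomposition.** Write $k^2\hat G(k\mathbf n)=\sum_{j\ge0}c_j(\mathbf n)k^{-j}$ at large $k$. The coefficients satisfy

$$
c_0=-1,\qquad c_1=2\mathbf n\cdot\mathbf Q,\qquad c_j=-2\mathbf n\cdot\mathbf Q\,c_{j-1}+(E-B)c_{j-2}. \tag{A1}
$$

They are Hermitian and have parity $(-1)^j$ in $\mathbf n$. By induction $\|c_j\|\le\kappa^j$. Hence all poles lie in $|k|\le\kappa$, and $\|\hat G\|\le2/|k|^2$ for $|k|\ge2\kappa$. We first give $E$ a small positive imaginary part, which changes these bounds by a vanishing amount.

We use the plane-wave method of John [21]. With $s=\mathbf n\cdot\mathbf r$,

$$
G=\frac1{16\pi^3}\int d\mathbf n\int_{-\infty}^{\infty}dk\,k^2e^{iks}\hat G(k\mathbf n).
$$

The term $c_0$ gives $-1/4\pi r$. For the rest, Jordan's lemma gives $\pm\oint_{\gamma_\pm}$ for $\pm s>0$, where $\gamma_-$ encircles the lower poles. Write

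$$
\pm\oint_{\gamma_\pm}=\pm\frac12\oint_{\gamma_++\gamma_-}+\frac12\Big(\oint_{\gamma_+}-\oint_{\gamma_-}\Big).
$$

By the symmetry $(\mathbf n,k)\to(-\mathbf n,-k)$, the last term gives Eq. (5). It solves the free equation from both sides, because $(E-h)\hat G=1$ has no poles. The first term is evaluated on a large circle, with the result

$$
G_{\rm s}=-\frac1{4\pi r}+\frac{i}{16\pi^2}\sum_{j\ge1}\int d\mathbf n\;{\rm sgn}(s)\,\frac{(is)^{j-1}}{(j-1)!}\,c_j(\mathbf n). \tag{A2}
$$

This series is entire in the parameters. For real $E$ it satisfies $G_{\rm s}(-\mathbf r)^\dagger=G_{\rm s}(\mathbf r)$. Its $j$th term is $O(\kappa^jr^{j-1})$ and has parity $(-1)^j$. Equation (6) follows from

$$
\int d\mathbf n\,{\rm sgn}(s)\,\mathbf n=2\pi\hat{\mathbf r},\qquad \int d\mathbf n\,|s|\,n_in_j=\frac{\pi r}2(\delta_{ij}+\hat r_i\hat r_j).
$$

**Regular energies.** We use a standard theorem [22]. If $H_0$ is self-adjoint, $X$ is Hilbert-Schmidt and $\phi$ is a vector, then $X(E+i\eta-H_0)^{-1}\phi$ converges in norm as $\eta\downarrow0$ for almost every $E$.

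Take $H_0=h(\mathbf p)$ and $X=(1+\kappa r)^{-2}(z_0-H_0)^{-1}$ with $z_0$ nonreal. Let $\phi$ be a column of the square-integrable function $G(z_0;\cdot)$. Two applications of the resolvent identity show that almost every $E$ is regular.

**Bounds.** Let $\theta(\mathbf k)$ be a smooth radial cutoff, equal to 1 for $k\le2\kappa$ and to 0 for $k\ge3\kappa$. Take $\gamma_+$ along the boundary of the half disk of radius $3\kappa$. Then $G_{\rm reg}$ is $\theta(\mathbf p)G$ plus integrals over $2\kappa\le|k|\le3\kappa$, where $\hat G$ is bounded as above.

For a multi-index $\alpha$, the Cauchy-Schwarz and Plancherel relations bound $[\mathbf p^\alpha\theta(\mathbf p)G](0)$ by $C\mu\kappa(1+|\alpha|)^2(3\kappa)^{|\alpha|}$. Therefore

$$
\|[\mathbf p^\alpha G_{\rm reg}](0)\|\le C\mu\kappa\,(4\kappa)^{|\alpha|}. \tag{A3}
$$

The same estimate shows that $G_{\rm reg}$ converges to an entire function of $\mathbf r$ at a regular energy.

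Away from the origin, Cauchy-Schwarz gives $\|\theta(\mathbf p)G(\mathbf r)\|\le C\mu\kappa(1+\kappa r)^2$. The transform of $(1-\theta)\hat G$ is $O(\kappa)$ for $\kappa r\ge1$, by integration by parts. Thus

$$
\|G(\mathbf r)\|\le C\mu\,(1+\kappa r)^3/r\qquad\text{for all }\mathbf r. \tag{A4}
$$

## Appendix B: The amplitude for finite range

**Convergence of Eq. (7).** We use the Fischer product $(f,f')=[f^\dagger(\nabla)f'](0)$ on spinor polynomials [23]. In this product $\partial_j$ is the adjoint of $r_j$. The $\mathcal Y_{lm}$ are orthonormal, and they are orthogonal to all multiples of $r^2$. For $f$ homogeneous of degree $n$,

$$
|f(\mathbf r)|\le\frac{\|f\|\,r^n}{\sqrt{n!}},\qquad \|\mathbf Q\cdot\mathbf p f\|\le q\sqrt n\,\|f\|,\qquad \|Jf\|\le\frac{\|f\|}{\sqrt{4n+6}} .
$$

The last bound holds because the eigenvalues $(2j+2)(2j+2l+3)$ of $\nabla^2r^2$, with $2j+l=n$, are at least $4n+6$.

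Let $f_n$ be the part of degree $n$ of $\sum_m\Phi_{lm}a_{lm}$, and put $|a_l|^2=\sum_m|a_{lm}|^2$. Then $\|f_l\|=|a_l|$. For $n>l$,

$$
f_n=J\big[2\mathbf Q\cdot\mathbf pf_{n-1}+(B-E)f_{n-2}\big],\qquad \|f_n\|\le q\|f_{n-1}\|+\|E-B\|\,\|f_{n-2}\| .
$$

By induction $\|f_n\|\le\kappa^{n-l}|a_l|$. Using $n!\ge l!\,(n-l)!$ and $\sum_jx^j/\sqrt{j!}\le\sqrt2\,e^{x^2}$, we find

$$
\Big|\sum_m\Phi_{lm}(\mathbf r)a_{lm}\Big|\le\sqrt2\,e^{\kappa^2r^2}\frac{r^l}{\sqrt{l!}}\,|a_l| . \tag{B1}
$$

This bound also holds for complex $\mathbf r$. Since $\nabla^2J=1$, each $\Phi_{lm}$ solves the free equation.

**Expansion of free solutions.** Let $\varphi$ be an entire solution whose coefficients $a_{lm}=[\mathcal Y_{lm}(\mathbf p)\varphi](0)$ satisfy $|a_l|\le C^{l+1}/\sqrt{l!}$. Then $\varphi=\sum\Phi_{lm}a_{lm}$.

Indeed, the difference is an entire solution whose Taylor terms have no harmonic component. By the free equation, its lowest nonzero Taylor term would be harmonic. So the difference vanishes.

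For the incident state, $|y_{t,l}|\le C\kappa^l/\sqrt{l!}$, and hence $\varphi_t=\Phi y_t$. Applying the expansion to $G_{\rm reg}(\mathbf r-\mathbf r')$ in both variables gives

$$
G_{\rm reg}(\mathbf r-\mathbf r')=\sum\Phi_{lm}(\mathbf r)\,\mathcal F_{lm,l'm'}\,\Phi_{l'm'}(\mathbf r')^\dagger,\qquad \|\mathcal F_{l,l'}\|\le C\mu\kappa\frac{(12\kappa)^{l+l'}}{\sqrt{l!\,l'!}} . \tag{B2}
$$

The bound on the $(l,l')$ block follows from Eq. (A3). We use that $2l+1\le3^l$, and that the absolute values of the monomial coefficients of $\mathcal Y_{lm}$ sum to at most $(3^l/l!)^{1/2}$.

**Truncation.** Put $G_L=G_{\rm s}+\Phi_L\mathcal F_L\Phi_L^\dagger$. On the ball, Eqs. (B1) and (B2) give

$$
\|G-G_L\|\le C\epsilon r_*^2\delta_L,\qquad \|\varphi_t-\Phi_Ly_{t,L}\|\le Cr_*^{3/2}\delta_L .
$$

When $\|T\|\,\|G-G_L\|\le1/2$, the operator $T_L=U(1-G_LU)^{-1}$ exists, and $\|T_L-T\|\le2\|T\|^2\|G-G_L\|$.

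With $T_{\rm s}=U(1-G_{\rm s}U)^{-1}$ we have

$$
1-G_LU=(1-\Phi_L\mathcal F_L\Phi_L^\dagger T_{\rm s})(1-G_{\rm s}U). \tag{B3}
$$

It follows that $1-\mathcal K_L\mathcal F_L$ is invertible and that

$$
\Phi_L^\dagger T_L\Phi_L=(1-\mathcal K_L\mathcal F_L)^{-1}\mathcal K_L .
$$

Combining these relations with Eq. (4) proves Eqs. (10) and (11).

The series (B2) converges in trace norm on the ball. Hence $\det(1-\mathcal K_L\mathcal F_L)$ tends to the Fredholm determinant of $1-G_{\rm reg}T_{\rm s}$. This determinant vanishes exactly when $1-GU$ is singular, which proves Eq. (20).

**Poles of $\mathcal K$.** Fix $L$ so that $T_L$ exists. For a matrix $S$ supported on $l\le L$, the operator $1-(G_{\rm s}+\Phi_LS\Phi_L^\dagger)U$ is invertible exactly when

$$
\det[1-(S-\mathcal F_L)\Phi_L^\dagger T_L\Phi_L]\ne0 .
$$

This polynomial in $S$ equals 1 at $S=\mathcal F_L$, so it is nonzero for almost every Hermitian $S$. Result 1 then holds with $G_{\rm s}\to G_{\rm s}+\Phi_LS\Phi_L^\dagger$ and $\mathcal F\to\mathcal F-S$.

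## Appendix C: The amplitude for a van der Waals tail

We set $r_*=1$, so that $\kappa=\epsilon$, and write $\langle r\rangle=1+r$ and $G^0=-1/4\pi r$. Let $Y$ and $Y'$ be the spaces with norms $\|\langle r\rangle^{-3}\psi\|_2$ and $\|\langle r\rangle^3\rho\|_2$. Then $U:Y\to Y'$ is bounded. A convolution kernel $W$ maps $Y'$ to $Y$ with squared Hilbert-Schmidt norm at most $C\int\|W\|^2\langle r\rangle^{-6}d^3r$.

For $G$, the region $\epsilon r>1$ contributes $O(\mu^2\epsilon^5)$ to this integral. Together with Eqs. (A2) and (A3), this gives

$$
\|G-G^0-g\|_{Y'\to Y}\le C\epsilon . \tag{C1}
$$

The proof uses a Schwinger-type trial function [24] and a Feshbach projection [25].

### 1. The zero-energy problem

On $Y\oplus\mathbb C^N$ consider the map

$$
(\eta,\alpha)\mapsto\Big(\eta-G^0U\eta+\alpha,\ \int U\eta\Big). \tag{C2}
$$

It is the identity plus a compact operator. Note that $|G^0\rho|\le C\|\rho\|_{Y'}/\langle r\rangle$.

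An element of the kernel is therefore a bounded zero-energy solution with $\eta=-\alpha+O(r^{-2})$. Its $s$-wave part has the form $u(r)x/r$ and has no $1/r$ term, so $x=\alpha=0$. The remaining part is normalizable and vanishes by (ii). Hence the map (C2) is invertible, uniformly on compact families of potentials.

Write $e^{i\mathbf Q\cdot\mathbf r}Ue^{-i\mathbf Q\cdot\mathbf r}=\sum_nU_n$. The first terms are $U_0=U$, $U_1=i[\mathbf Q\cdot\mathbf r,U]$ and $U_2=-\frac12[\mathbf Q\cdot\mathbf r,[\mathbf Q\cdot\mathbf r,U]]$. Define

$$
\psi_0=\frac ur,\qquad \xi=-\frac ir\sum_j\hat r_j\zeta_j,\qquad \rho_0=U\psi_0,\qquad \rho_n=U_n\psi_0+U_{n-1}\xi\quad(n\ge1).
$$

Equation (12) says that $(1-G^0U)\xi=G^0U_1\psi_0$. By the invertibility of (C2), this equation has a unique odd solution, and $\xi=O(\epsilon/\langle r\rangle)$. The asymptotic forms and the angular integrations give

$$
G^0\rho_0=\psi_0+A,\quad G^0\rho_1=\xi,\quad \int\rho_0=-4\pi,\quad \int r_j\rho_1=4\pi ib_j,\quad \langle\psi_0,\rho_2\rangle=-4\pi\Lambda . \tag{C3}
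$$

Also $\Lambda=\Lambda^\dagger$, since $\langle\psi_0,U_1\xi\rangle=\langle\rho_1,G^0\rho_1\rangle-\langle\xi,U\xi\rangle$.

Our trial function is

$$
\Psi=e^{-i\mathbf Q\cdot\mathbf r}(\psi_0+\xi),\qquad \tilde\rho=e^{i\mathbf Q\cdot\mathbf r}U\Psi=\sum_n\rho_n .
$$

Put $\tau=\epsilon\langle r\rangle$ and $w=1+1/\tau$. Since $\psi_0=-A+O(1/\langle r\rangle)$, we have $|\Psi x|\le Cw|x|_*$ and

$$
|\rho_nx|\le C\tau^nw\langle r\rangle^{-6}|x|_*,\qquad \Big|\Big(\tilde\rho-\sum_{j\le n}\rho_j\Big)x\Big|\le C\min(\tau^{n+1},\tau^n)\,w\langle r\rangle^{-6}|x|_* . \tag{C4}
$$

We shall use $\min(\tau^{n+1},\tau^n)\,w\le2\tau^n$ repeatedly.

In the expansions below, $\mathbf Q$ and on-shell momenta have order 1, $E-B$ has order 2, and $[\mathbf p^\alpha G_{\rm reg}](0)$ has order $1+|\alpha|$. The function $\rho_n$ has parity $(-1)^n$.

### 2. Three estimates

**Form factor.** Let $\varphi$ be a free solution. At the origin, $e^{i\mathbf Q\cdot\mathbf r}\varphi$ has gradient $i(\mathbf p+\mathbf Q)\varphi$ and Laplacian $-D\varphi$. Define

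$$
m=\int\rho_2,\qquad s=\int r^2\rho_0,\qquad \mathcal N=1-\frac{m-Ds/6}{4\pi}=1+O(\epsilon^2).
$$

By Eq. (C3), the terms of $\langle U\Psi,\varphi\rangle=\langle\tilde\rho,e^{i\mathbf Q\cdot\mathbf r}\varphi\rangle$ through second order are

$$
-4\pi\Big[\mathcal N^\dagger\varphi-\sum_jb_j^\dagger(p_j+Q_j)\varphi\Big]_{\mathbf r=0}. \tag{C5}
$$

For $\varphi=\varphi_t$, the remaining integrand is bounded by $C\tau^2\langle r\rangle^{-6}|x|_*$. Hence

$$
\big|x^\dagger\big(\langle U\Psi,\varphi_t\rangle+4\pi\mathcal N^\dagger z_t\big)\big|\le C\epsilon^2|x|_* . \tag{C6}
$$

**Residual.** Let $\Sigma=(1-GU)\Psi$, $d=|\mathbf r-\mathbf r'|$ and $t=\tau+\tau'$. Define the rotated kernel $\tilde G=e^{i\mathbf Q\cdot\mathbf r}G(\mathbf r-\mathbf r')e^{-i\mathbf Q\cdot\mathbf r'}$. By Eq. (6), its singular part through second order is

$$
G^0+\frac{d}{8\pi}D+\frac{[\mathbf Q\cdot\mathbf r,\mathbf Q\cdot\mathbf r']}{8\pi d}. \tag{C7}
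$$

Together with Eq. (A3), this shows that $\tilde G-G^0-g$ is bounded by $Ct^2/d$, plus $\|G\|$ where $\epsilon d>1$. Its Hilbert-Schmidt norm from $Y'$ to $Y$ is therefore $O(\epsilon^2)$.

Equation (C4) gives $\|\tilde\rho x\|_{Y'}\le C|x|_*/\epsilon$ and $\|(\tilde\rho-\rho_0-\rho_1)x\|_{Y'}\le C\epsilon|x|_*$. We insert these bounds and Eq. (C3) into $e^{i\mathbf Q\cdot\mathbf r}\Sigma=\psi_0+\xi-\tilde G\tilde\rho$. Since $\|e^{-i\mathbf Q\cdot\mathbf r}-1\|_Y=O(\epsilon)$, we obtain

$$
\|\Sigma x+(A-4\pi g)x\|_Y\le C\epsilon|x|_* . \tag{C8}
$$

The same bound holds for $\Sigma'=(1-G^\dagger U)\Psi$, with $g^\dagger$ in place of $g$.

**Denominator.** We expand

$$
\langle U\Psi,\Sigma\rangle=\langle\psi_0+\xi,\tilde\rho\rangle-\langle\tilde\rho,\tilde G\tilde\rho\rangle
$$

between vectors with $|x|_*=|x'|_*=1$.

In the first term, odd orders vanish on angular integration. The remainder after second order is bounded by

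$$
C\int\min(\tau^4,\tau^2)\,w^2\langle r\rangle^{-6}d^3r=O(\epsilon^2).
$$

We expand the second term through third order. By Eqs. (A2)–(A4) and (C4), its remainder is at most

$$
C\iint\frac{\min(t^4,t^3)}{d}\,\frac{w\,w'}{\langle r\rangle^6\langle r'\rangle^6}\,d^3r\,d^3r'\le C\epsilon^2\int\langle r\rangle^{-4}d^3r=O(\epsilon^2).
$$

To see this, take $r\ge r'$ by symmetry. Then use $t\le2\tau$, $w'\le2/\epsilon$ and $\int\langle r'\rangle^{-6}d^{-1}d^3r'\le C/\langle r\rangle$.

It remains to evaluate the retained terms. Those involving $G_{\rm s}$ vanish at odd orders by parity. The commutator in Eq. (C7) vanishes between the radial sources $\rho_0$. By Eq. (C3), the first term and the $G_{\rm s}$ part of the second add up to

$$
4\pi(A+\Lambda)-m^\dagger A-Am-\frac1{8\pi}\iint\rho_0(r)^\dagger\,d\,D\,\rho_0(r'). \tag{C9}
$$

Let $v=G^0\rho_0=\psi_0+A$. Averaging the Coulomb kernel over spheres gives

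$$
\int\Big(v^\dagger Dv-\frac D{r^2}\Big)d^3r=-\frac1{8\pi}\iint\rho_0^\dagger\,d\,D\,\rho_0,\qquad \int\Big(v-\frac1r\Big)d^3r=\frac s6 .
$$

The double integral in Eq. (C9), including its factor $1/8\pi$, thus equals $2\pi\mathcal R(D)-(s^\dagger DA+ADs)/6$. Consequently Eq. (C9) equals $4\pi\mathcal N^\dagger A_{\rm R}\mathcal N+O(\epsilon^4)$.

The $G_{\rm reg}$ part follows by applying Eq. (C5) in both variables. Through third order it is $-16\pi^2\mathcal N^\dagger\mathcal G\mathcal N$. Since $\epsilon|x|\le|x|_*$, we conclude that

$$
\big|x'^\dagger\big[\langle U\Psi,\Sigma\rangle-4\pi\mathcal N^\dagger(A_{\rm R}-4\pi\mathcal G)\mathcal N\big]x\big|\le C\epsilon^2|x'|_*|x|_* . \tag{C10}
$$

### 3. Elimination of the remaining components

For $\phi\in Y$, let $\eta=\mathcal W\phi$ and a constant spinor $\alpha$ solve

$$
(1-GU)\eta+\alpha=\phi,\qquad \int U\eta=0 .
$$

The constant kernel $g$ drops out of this problem. By Eq. (C1), it is an $O(\epsilon)$ perturbation of the map (C2), so $\mathcal W$ is uniformly bounded for small $\epsilon$. The form $\langle\phi',U\mathcal W\phi\rangle$ vanishes if either $\phi$ or $\phi'$ is constant.

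Because $\int U\Psi=-4\pi+O(\epsilon)$ is invertible, every $\psi\in Y$ is uniquely $\Psi x+\eta$ with $\int U\eta=0$. The equation $(1-GU)\psi=\varphi_t$ is then equivalent to $\eta=\mathcal W(\varphi_t-\Sigma x)$ together with $\alpha=0$. Pairing the last condition with $U\Psi$ gives $\mathcal Dx=X$. We arrive at the exact relation

$$
\langle\varphi_{t'},T\varphi_t\rangle=X'\mathcal D^{-1}X+\langle\varphi_{t'},U\mathcal W\varphi_t\rangle, \tag{C11}
$$

where

$$
\begin{aligned}
\mathcal D&=\langle U\Psi,\Sigma\rangle-\langle\Sigma',U\mathcal W\Sigma\rangle,\\
X&=\langle U\Psi,\varphi_t\rangle-\langle\Sigma',U\mathcal W\varphi_t\rangle,\\
X'&=\langle\varphi_{t'},U\Psi\rangle-\langle\varphi_{t'},U\mathcal W\Sigma\rangle .
\end{aligned}
$$

In $Y$, the plane waves differ from constants by $O(\epsilon)$. By Eq. (C8), $\Sigma x$ and $\Sigma'x$ differ from constants by $O(\epsilon|x|_*)$. Every term containing $\mathcal W$ is therefore $O(\epsilon^2)$ in these norms. Thus Eq. (C6) also holds for $X$ and $X'^\dagger$, and Eq. (C10) also holds for $\mathcal D$.

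The operator $1-GU$ is singular exactly when $\mathcal D$ is. This proves Eq. (21), with $\Delta$ defined by $\mathcal D=4\pi\mathcal N^\dagger(A_{\rm R}-4\pi\mathcal G+\Delta)\mathcal N$.

Finally, assume $\|(A-4\pi g)^{-1}\|\le\mu/\epsilon$. Both $\mathcal D$ and $\mathcal D_1=4\pi\mathcal N^\dagger(A_{\rm R}-4\pi\mathcal G)\mathcal N$ equal $4\pi(A-4\pi g)+O(\epsilon^2)$, and $g=O(\epsilon)$. For small $\epsilon$ they are therefore invertible, with

$$
|\mathcal D^{-1}y|_*+|\mathcal D_1^{-1}y|_*\le C|y|,
$$

and the same holds for their adjoints. We use $\mathcal D^{-1}-\mathcal D_1^{-1}=\mathcal D^{-1}(\mathcal D_1-\mathcal D)\mathcal D_1^{-1}$ and Eqs. (C6) and (C10) in Eq. (C11). The factors $\mathcal N$ cancel, and

$$
\langle\varphi_{t'},T\varphi_t\rangle=4\pi\,z_{t'}^\dagger(A_{\rm R}-4\pi\mathcal G)^{-1}z_t+O(\epsilon^2).
$$

Restoring $r_*$ gives Eq. (18).
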